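\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\wt}{\widetilde}

\title{Deformation classes of singular real cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14J10, 14J17, 14J35, 14J70}

\begin{document}

\begin{abstract}
Finashin and Kharlamov proved that a nonsingular real cubic fourfold is determined by its homological type, up to deformation and projective transformation. We extend this theorem to cubics with simple singularities and find its exact range. It holds if no real singular point is of type $A_1,\dots,A_{19}$ or $D_5$, and it fails for each of these twenty types. For arbitrary simple singularities, the homological type classifies real cubics up to deformations in which four explicit kinds of degeneration are allowed. We prove the same for cubics with a finite group of holomorphic and anti-holomorphic symmetries, provided that the holomorphic ones act on $H^{3,1}$ by $\pm1$.
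\end{abstract}

\maketitle

\begin{flushright}\small
\emph{Let's pretend the glass has got all soft like gauze,\\ so that we can get through.}\\[2pt]
L.~Carroll, Through the Looking-Glass
\end{flushright}

\section{Introduction}

Cubic hypersurfaces in $P^5$ are the points of a projective space $P^{55}$, in which the singular ones form the discriminant $\Delta$. The cubics that have at most simple ($A$--$D$--$E$) singular points fill an open set $\CC\supset P^{55}\setminus\Delta$. A path in $\CC$ is \emph{equisingular} if the total Milnor number is constant along it. Two real cubics from $\CC$ are \emph{coarse deformation equivalent} if an equisingular path of real cubics joins one of them to a real projective transform of the other.

For nonsingular cubics the classification is known. S.~Finashin and V.~Kharlamov \cite{FK1} showed that there are $75$ classes and that they are distinguished by the \emph{homological type}, the involution induced by complex conjugation in $H_4(X(\C))$. They later found the topology of the real loci \cite{FK3} and determined which classes split when projective transformations are not allowed \cite{FK2,FK4}. Singular cubics enter \cite{FK1} as walls between the classes: those with one node are classified there up to paths along which the node may turn into a cusp.

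Here we address two questions: \emph{for which simple singularities does the homological type still determine the coarse deformation class}, and \emph{what does it determine for the others}?

Let $X\in\CC$ be real, and let $X'$ be a nearby nonsingular real cubic. The lattice $M=H_4(X'(\C))$ contains the class $h$ of a linear section of codimension two and the root system $R$ of the cycles vanishing at the singular points of $X$. Complex conjugation induces an involution $c$ of $M$. It depends on $X'$, but its coset modulo the Weyl group $W(R)$ does not. The \emph{homological type} of $X$ is the isomorphism class of
\[
\bigl(M,\ h,\ R,\ c\,W(R)\bigr).
\]
For nonsingular $X$ we have $R=\varnothing$, and by \cite{FK1} nothing is lost by omitting $h$. Let us call the twenty singularity types $A_1,\dots,A_{19},D_5$ \emph{irregular}.

\begin{theorem}\label{main}
Let two real cubic fourfolds have only simple singularities, and no real singular point of irregular type. Then they are coarse deformation equivalent if and only if they have the same homological type.
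\end{theorem}

Thus the imaginary simple singular points are unrestricted, and the real ones may be of types $D_n$ with $n\ne5$, $E_6$, $E_7$, $E_8$, or $A_{20}$. The list of exceptions cannot be shortened.

\begin{theorem}\label{sharp}
For each irregular type there are two real cubic fourfolds which have a single singular point, of this type, and the same homological type, but are not coarse deformation equivalent.
\end{theorem}

To remove the restriction we have to enlarge the class of deformations. Consider the following rules for splitting a singular point, where $A_0$ means a nonsingular point:
\begin{equation}\label{rules}
\begin{gathered}
A_{a+b+1}\to A_a+A_b\quad(a>b\ge0),\qquad D_{2k+1}\to A_{2k}\quad(k\ge2),\\
E_6\to D_5,\qquad E_6\to A_4+A_1 .
\end{gathered}
\end{equation}
A path $X_t$ in $\CC$ is a \emph{pseudo-deformation} if it is equisingular away from finitely many interior values $t_0$, at which each singular point of $X_{t_0}$ either persists on both sides of $t_0$ or splits on both sides by one and the same rule from \eqref{rules}. For cubics with one node only the rule $A_2\to A_1$ occurs, as in \cite{FK1}.

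\begin{theorem}\label{pseudo}
Two real cubic fourfolds with simple singularities have the same homological type if and only if a real pseudo-deformation joins one of them to a real projective transform of the other.
\end{theorem}

The equisingular classes within one homological type are described in Theorem~\ref{cells}, as orbits of convex cells in a product of two hyperbolic spaces.

A real structure is an action of $\Z/2$, and the proofs apply to other finite groups. The relevant definitions are given in \S\ref{types}.

\begin{theorem}\label{group}
Theorems~\ref{main} and~\ref{pseudo} hold for cubic fourfolds with an action of a finite group by projective and anti-projective transformations, provided that some element is anti-projective and that all projective elements act on $H^{3,1}$ by $\pm1$. Here a singular point counts as real if it is fixed by an anti-projective element.
\end{theorem}

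The condition on $H^{3,1}$ cannot be dropped, and neither can the assumption that the singularities are simple; see \S\ref{remarks}.

The closest earlier results concern K3-surfaces. I.~Itenberg \cite{It} classified real plane sextics with one node by means of Coxeter polyhedra, and found that the homological type does not suffice for them. J.~Josi \cite{Jo} observed that this difficulty disappears when no node is real. A.~Degtyarev and Itenberg \cite{DI} proved that the homological type determines the deformation class of any simple sextic without real singular points. Finite group actions on nonsingular K3-surfaces were treated, under the analogous condition on $H^{2,0}$, by Degtyarev, Itenberg and Kharlamov \cite{DIK}.

We follow the strategy of these papers, which is to cross a wall of the period space by a lattice automorphism. For cubics it rests on the description of the image of the period map by R.~Laza \cite{La} and E.~Looijenga \cite{Lo}, which was applied to nonsingular real cubics in \cite{FK2}. Our main step is to identify the walls at which it can fail, and this is what allows real singular points. The longest elements of Weyl groups are used for this as in the work of R.~Howlett \cite{Ho} and V.~Deodhar \cite{De} on parabolic subgroups.

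The paper is arranged as follows. In \S2 we put the period map of singular cubics in a form suited to group actions. In \S3 we classify the walls and prove Theorems~\ref{main}, \ref{pseudo} and~\ref{group}. In \S4 we prove Theorem~\ref{sharp} and conclude with some examples and open problems.

\section{The periods of singular cubics}

\subsection{The lattice and its roots}
Fix a lattice $M$ with an element $h$, isomorphic to the middle homology lattice of a nonsingular cubic fourfold with its class $h$. Then
\[
M^0=h^\perp\cong 2U\oplus2E_8\oplus A_2
\]
has signature $(20,2)$; our root lattices are positive definite. Put $V=M^0\otimes\R$ and $\Gamma=\Aut(M,h)$. The group $\Gamma$ is the subgroup of $O(M^0)$ acting trivially on the discriminant group $\Z/3$, so that $O(M^0)=\Gamma\times\{\pm1\}$. A non-degenerate form is \emph{hyperbolic} if it has exactly one negative square.

A \emph{$2$-root} is a vector $r\in M^0$ with $r^2=2$. A \emph{$6$-root} is a vector $r\in M^0$ with $r^2=6$ and $r\cdot M^0\subset3\Z$. Let $\Phi$ be the set of roots of both kinds. The reflection $s_r$ in any root preserves $M^0$ and $\Phi$, and for a $2$-root it belongs to $\Gamma$. If $E\subset V$ is a negative definite plane, then $\Phi\cap E^\perp$ is a finite root system of rank at most $20$. Only finitely many roots are orthogonal to some plane from a given compact set of negative definite planes.

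\subsection{Marked cubics}
A \emph{marking} of a nonsingular cubic $X$ is an isometry $H_4(X(\C))\to M$ respecting $h$. Marked nonsingular cubics form a Galois covering of $P^{55}\setminus\Delta$ with group $\Gamma$.

Let $X\in\CC$, let $B\subset\CC$ be a small ball centered at $X$, and let $X'\in B\setminus\Delta$. We recall some facts of Picard--Lefschetz theory \cite{AGV}. The Milnor lattices of the singular points of $X$ are the root lattices of the same names. Being definite, their orthogonal sum embeds in $H_4(X'(\C))$, and the vanishing cycles form its root system. The group $\pi_1(B\setminus\Delta)$ is generated by meridians, which act as reflections in vanishing cycles. The monodromy around $X$ in a general pencil is a Coxeter element of the Weyl group.

In particular, the local monodromy is finite. Hence the covering extends to a branched covering $\wt\CC\to\CC$, where $\wt\CC$ is a normal analytic space on which $\Gamma$ acts properly discontinuously with quotient $\CC$. The points over $X$ correspond to the components of the preimage of $B\setminus\Delta$, and we call them \emph{marked cubics}. Paths in $\CC$ lift to $\wt\CC$, since the projection is locally a quotient by a finite group.

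A marked cubic $\wt X$ determines a root system $R(\wt X)\subset\Phi$ of vanishing cycles, whose irreducible components correspond to the singular points of $X$. The stabilizer of $\wt X$ in $\Gamma$ is the local monodromy group. So it lies in $W(R(\wt X))$ and contains a Coxeter element.

Let $\PP$ be the group of all projective and anti-projective transformations of $P^5(\C)$. These preserve the orientations of nonsingular cubics and their classes $h$. Therefore $\PP$ acts on $\wt\CC$ by transporting markings, and this action commutes with that of $\Gamma$.

\subsection{The period map}
Let $D$ be the set of lines $\C\omega\subset M^0\otimes\C$ such that $\omega^2=0$, $\omega\bar\omega<0$, and $\omega$ is orthogonal to no $6$-root. The period of a marked nonsingular cubic is the image of $H^{3,1}$ under Poincar\'e duality and the marking. We use the following theorem, in which the injectivity for nonsingular cubics is due to C.~Voisin \cite{Vo}.

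\begin{theorem}[Laza \cite{La}, Looijenga \cite{Lo}]\label{LL}
All cubics in $\CC$ are GIT-stable. The period map extends to an isomorphism $\CC/PGL(6,\C)\to D/\Gamma$. A cubic is nonsingular if and only if its period is orthogonal to no $2$-root. \qed
\end{theorem}

The period map of marked nonsingular cubics is thus locally bounded near the points of $\wt\CC$, and it extends to a holomorphic map $\wt\CC\to D$. For singular cubics, $H^{3,1}$ in Theorem~\ref{group} means this limit line.

Anti-projective transformations replace $\omega$ by $\bar\omega$. It is therefore convenient to pass to the unoriented plane $E$ spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$, which we call the \emph{period plane}. Let $\DD$ be the manifold of negative definite planes in $V$ that are orthogonal to no $6$-root.

\begin{proposition}\label{bundle}
The map $\wt\CC\to\DD$ is a smooth $\Gamma$-equivariant principal $\PP$-bundle.
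\end{proposition}

\begin{proof}
It is enough to show that $\wt\CC\to D$ is a principal $PGL(6,\C)$-bundle. By stability this group acts properly, so $Q=\wt\CC/PGL(6,\C)$ is a normal analytic space. The map $Q\to D$ is equivariant for properly discontinuous actions of $\Gamma$ and induces an isomorphism of the quotients. Hence it is finite, and it is bijective over the points of $D$ with trivial stabilizer. Such points are dense, since $-1\notin\Gamma$. So $Q\to D$ is an isomorphism.

It remains to prove that the action is free. It is free over $P^{55}\setminus\Delta$, because the automorphisms of a nonsingular cubic fourfold act faithfully on $H_4$, see \cite{Zh}.

It is also free over a general point of the irreducible hypersurface $\Delta$. Indeed, an automorphism of a one-nodal cubic $x_0f_2+f_3=0$ induces a projective automorphism of the K3-surface $\{f_2=f_3=0\}\subset P^4$. The latter is trivial if the Picard group is generated by the hyperplane section \cite[Ch.~15]{Hu}. The automorphism then has the form $x_0\mapsto\lambda x_0+l(x_1,\dots,x_5)$, and $\lambda=1$, $l=0$ because $f_2$ does not divide $f_3$.

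Thus the action is free outside a set of codimension at least two. Let $H$ be the stabilizer of a point of $\wt\CC$, and let $T$ be a slice at this point. Then $T$ is normal and connected, and we may assume that $T/H$ is a ball in $Q=D$. After removing a set of codimension at least two, $T\to T/H$ becomes a connected unramified covering, with group $H$, of a simply connected space. So $H=1$.
\end{proof}

\begin{proposition}\label{roots}
Let $E$ be the period plane of a marked cubic $\wt X$. Then $R(\wt X)=\Phi\cap E^\perp$, and the stabilizer of $\wt X$ in $\Gamma$ is $W(R(\wt X))$.
\end{proposition}

\begin{proof}
Let $S\subset V$ be the span of $R=R(\wt X)$, and let $\mu$ be a Coxeter element fixing $\wt X$. It preserves $E$, and its fixed space in $V$ is $S^\perp$. The projection $E\to S^\perp$ is injective, as $S$ is positive definite, and commutes with $\mu$. So $\mu$ is the identity on $E$, and $R\subset E^\perp$.

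Conversely, let $r\in\Phi\cap E^\perp$; it is a $2$-root. A general plane $E'\in\DD$ orthogonal to $r$ has $\Phi\cap E'^\perp=\{\pm r\}$. The cubics over $E'$ are singular by Theorem~\ref{LL}. By the first part their root system is $\{\pm r\}$, so they are fixed by $s_r$. By continuity and Proposition~\ref{bundle}, $s_r$ fixes all marked cubics whose period plane is orthogonal to $r$, among them $\wt X$. Hence $s_r\in W(R)$. The only reflections in a Weyl group are those in its roots, so $r\in R$. This also shows that the stabilizer contains $W(R)$.
\end{proof}

\subsection{Homological types}\label{types}
Let $G$ be a finite group. A \emph{$G$-cubic} is a cubic $X\in\CC$ together with a homomorphism $\alpha\colon G\to\PP$ whose image preserves $X$. Put $\kappa(g)=1$ if $\alpha(g)$ is projective and $\kappa(g)=-1$ otherwise. Deformations and pseudo-deformations of $G$-cubics keep $\alpha$ fixed. For coarse equivalence one may in addition apply any $a\in\PP$, replacing $(X,\alpha)$ by $(aX,a\alpha a^{-1})$.

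Real cubics are the case $G=\Z/2$, $\kappa\ne1$. Indeed, an anti-projective involution preserving a hypersurface of odd degree is conjugate to the standard conjugation $\conj$. Its centralizer in $\PP$ is $PGL(6,\R)\times\langle\conj\rangle$, so the two notions of coarse equivalence agree.

Choose a marked cubic $\wt X$ over $X$, and put $R=R(\wt X)$, $W=W(R)$, and
\[
\rho(g)=\{\gamma\in\Gamma\mid \gamma\,\alpha(g)\wt X=\wt X\}.
\]
By Proposition~\ref{roots}, $\rho(g)$ is a coset of $W$, and $\rho$ is a homomorphism $G\to\Aut(M,h,R)/W$. The pair $\hh=(R,\rho)$, up to the action of $\Gamma$, is the \emph{homological type} of the $G$-cubic. For a real cubic, $\rho(\conj)$ contains the involution of every nearby nonsingular real cubic, so this is the definition of \S1.

The group $G$ permutes the components of $R$ through $\rho$ as it permutes the singular points. Also, $\kappa(g)=-1$ exactly when $\rho(g)$ reverses the orientation of negative definite planes. We write $\Lambda$ for the finite group $\bigcup_g\rho(g)$ and $\Aut\hh$ for the stabilizer of $(R,\rho)$ in $\Gamma$.

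\begin{lemma}\label{semi}
Let $\wt X_t$ be a path of marked $G$-cubics, with period planes $E_t$ and pairs $(R_t,\rho_t)$. For $t$ close to $t_0$ we have $R_t=R_{t_0}\cap E_t^\perp$ and $\rho_t(g)\subset\rho_{t_0}(g)$. If the path is equisingular, then $(R_t,\rho_t)$ is constant.
\end{lemma}

\begin{proof}
The first relation follows from Proposition~\ref{roots} and the local finiteness of the conditions $E\perp r$. If $\gamma\in\rho_t(g)$ and $\gamma_0\in\rho_{t_0}(g)$, then $\gamma\gamma_0^{-1}$ takes a point close to $\wt X_{t_0}$ to another such point. So it fixes $\wt X_{t_0}$, which gives the second relation. The total Milnor number is the rank of $R_t$. If it is constant, then $E_t$ is orthogonal to the span of $R_{t_0}$, and both inclusions are equalities.
\end{proof}

\begin{lemma}\label{lift}
Let $\wt X$ be a marked $G$-cubic with pair $(R,\rho)$. Every piecewise smooth path of $\Lambda$-invariant planes in $\DD$ that starts at the period plane of $\wt X$ lifts to a path $\wt X_t$ starting at $\wt X$, such that $\gamma\,\alpha(g)\wt X_t=\wt X_t$ for all $g\in G$ and $\gamma\in\rho(g)$.
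\end{lemma}

\begin{proof}
By averaging, the bundle $\wt\CC\to\DD$ has a $\Lambda$-invariant principal connection. Let $\wt X_t$ be the horizontal lift. Then $\gamma\,\alpha(g)\wt X_t$ is a horizontal lift of the same path with the same initial point.
\end{proof}

Now let $R$ be any finite root system of $2$-roots, and let $\rho\colon G\to\Aut(M,h,R)/W(R)$ be any homomorphism. For $\hh=(R,\rho)$, denote by $\DD(\hh)$ the set of $\Lambda$-invariant planes $E\in\DD$ with $\Phi\cap E^\perp=R$. A $\Lambda$-invariant negative definite plane is automatically orthogonal to $R$, so $\DD(\hh)$ is open in the fixed manifold of $\Lambda$.

\begin{proposition}\label{reduction}
The coarse deformation classes of $G$-cubics of homological type $\hh$ are in bijection with the orbits of $\Aut\hh$ on the set of connected components of $\DD(\hh)$.
\end{proposition}

\begin{proof}
A $G$-cubic of type $\hh$ has a marking with pair $(R,\rho)$, unique up to $\Aut\hh$, and its period plane lies in $\DD(\hh)$.

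Conversely, let $\wt X$ be a marked cubic over $E\in\DD(\hh)$. By Proposition~\ref{bundle}, for $\gamma\in\rho(g)$ there is a unique $\alpha(g)\in\PP$ with $\gamma\,\alpha(g)\wt X=\wt X$. It does not depend on $\gamma$, since $W$ fixes $\wt X$, and by uniqueness $\alpha$ is a homomorphism. Replacing $\wt X$ by $a\wt X$ replaces $\alpha$ by $a\alpha a^{-1}$. So $E$ determines a $G$-cubic of type $\hh$, uniquely up to $\PP$.

By Lemmas~\ref{semi} and~\ref{lift}, equisingular deformations give paths in $\DD(\hh)$, and points of one component are joined by such deformations.
\end{proof}

\section{The walls of the period space}

\subsection{Walls and chambers}
Throughout this section $\hh=(R,\rho)$ is the type of a $G$-cubic satisfying the conditions of Theorem~\ref{group}. Every real cubic satisfies them.

On the period plane $E$, the projective elements of $G$ act by $\pm1$ and the anti-projective ones by reflections. So $E$ is the sum of two lines on which $G$ acts by characters $\chi_\pm\colon G\to\{\pm1\}$, with $\chi_+\chi_-=\kappa\ne1$. For real cubics we take $\chi_+=1$. Put
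\[
N_\pm=\{x\in V\mid \gamma x=\chi_\pm(g)\,x\ \text{ for all } g\in G,\ \gamma\in\rho(g)\}.
\]
These subspaces are non-degenerate and mutually orthogonal, and each contains a negative vector. Hence both are hyperbolic. Let $H_\pm$ be the hyperbolic space of negative lines in $N_\pm$; it may be a point.

Any $\Lambda$-invariant negative definite plane projects isomorphically and equivariantly onto $E$, so it is the sum of a line in $N_+$ and a line in $N_-$. These planes therefore form $H_+\times H_-$. Since $E\subset N_+\oplus N_-$, the roots orthogonal to $N_+\oplus N_-$ are exactly those of $R$.

Let $r\in\Phi\setminus R$. If both projections of $r$ to $N_\pm$ are non-zero, the planes orthogonal to $r$ form a submanifold of codimension two in $H_+\times H_-$, or the empty set. Suppose that the projection to $N_{-\eps}$ vanishes and the projection $u$ to $N_\eps$ has $u^2>0$. Then they form the product of $H_{-\eps}$ and a hyperplane in $H_\eps$, which we call a \emph{wall}. In the remaining cases there are no such planes.

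The walls cut $H_+\times H_-$ into convex \emph{chambers}, and each chamber contains exactly one component of $\DD(\hh)$. By Proposition~\ref{reduction}, the coarse deformation classes of type $\hh$ are the $\Aut\hh$-orbits of chambers.

\subsection{The root system of a wall}
Fix a wall, with $r$, $\eps$ and $u$ as above. Let $R'$ be the set of roots orthogonal to $(N_\eps\cap u^\perp)\oplus N_{-\eps}$. It is the finite root system $\Phi\cap E^\perp$ for a general plane $E$ of the wall, and $R=R'\cap u^\perp$. Let $S'\subset V$ be its span.

The isometries $\chi_\eps(g)\gamma$, where $g\in G$ and $\gamma\in\rho(g)$, form a finite group with fixed space $N_\eps$. This group preserves $R'$, and $u$ is the average of the orbit of $r$. Therefore
\begin{equation}\label{span}
S'\cap N_\eps=\R u,\qquad S'\cap N_{-\eps}=0 .
\end{equation}

Choose a basis $\Pi'$ of $R'$ for which $u$ is dominant. Then $\Pi=\Pi'\cap u^\perp$ is a basis of $R$. The stabilizer of $u$ in $W(R')$ is $W$, and it permutes such bases simply transitively. So each coset $\chi_\eps(g)\rho(g)$ contains a unique element $\theta(g)$ preserving $\Pi'$. We get an action $\theta$ of $G$ on the Dynkin diagram $\Pi'$, which preserves $O=\Pi'\setminus\Pi$.

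Let $\varpi_s\in S'$, $s\in\Pi'$, be the basis dual to $\Pi'$. The vectors $\varpi_s$ with $s\in O$ are fixed by $W$.

\begin{lemma}\label{orbit}
The set $O$ is a single $G$-orbit, and $u$ is a multiple of $\sum_{s\in O}\varpi_s$. Every $s\in O$ is fixed by $\theta(g)$ for some $g$ with $\kappa(g)=-1$.
\end{lemma}

\begin{proof}
The sum of the $\varpi_s$ over an orbit in $O$ is fixed by $W$ and by $\theta(G)$, so it lies in $S'\cap N_\eps$. The sums over different orbits are linearly independent. Thus the first statement follows from \eqref{span}.

Suppose that $\kappa=1$ on the stabilizer $G_s$ of $s\in O$. Then
\[
v=\sum_{g\in G/G_s}\kappa(g)\,\varpi_{\theta(g)s}
\]
is a well-defined non-zero vector of $S'$. It is fixed by $W$ and satisfies $\theta(g)v=\kappa(g)v$. As $\chi_\eps\kappa=\chi_{-\eps}$, this means that $v\in N_{-\eps}$, contrary to \eqref{span}.
\end{proof}

\subsection{Two kinds of walls}
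Let $w_0\in W(R')$ be the longest element and $\iota=-w_0$ the opposition involution of $\Pi'$. Both commute with $\theta(G)$, so $\iota(O)$ is also a $G$-orbit. We call the wall a \emph{mirror} if $\iota(O)=O$, and \emph{irregular} otherwise. Equivalently, it is a mirror if $-u$ is $W(R')$-conjugate to $u$. In particular, $\Aut\hh$ preserves the kind of a wall.

\begin{proposition}\label{mirror}
The reflection of $H_+\times H_-$ in a mirror is induced by an element of $\Aut\hh$.
\end{proposition}

\begin{proof}
We have $w_0\varpi_s=-\varpi_{\iota s}$, so $w_0u=-u$ by Lemma~\ref{orbit}. Hence $w_0$ preserves $R=R'\cap u^\perp$. It is the identity on $S'^\perp$, so it acts on $N_+\oplus N_-$ as the reflection in $u$. It commutes with $\theta(G)$, and thus with $\rho$ modulo $W$. Finally, $w_0\in O(M^0)$, so one of $\pm w_0$ lies in $\Gamma$. The sign does not affect the action on planes.
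\end{proof}

\begin{proposition}\label{irregular}
For an irregular wall the following holds.
\begin{enumerate}
\item Each irreducible component $Q$ of $R'$ either lies in $R$, or is such that $Q\to Q\cap R$ is one of the rules \eqref{rules}.
\item The system $R'$ contains no $6$-roots.
\item Every $G$-cubic of type $\hh$ has a singular point of irregular type that is fixed by an anti-projective element of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The orbits $O$ and $\iota(O)$ are disjoint. Let $Q$ be a component containing some $s\in O$. The involution $\iota$ preserves $Q$ and moves $s$. Hence $Q$ is of type $A_m$ with $m\ge2$, $D_{2k+1}$ with $k\ge 2$, or $E_6$, and $\iota$ is the only non-trivial symmetry of its diagram. The stabilizer of $Q$ in $G$ preserves $O$, so it acts trivially on this diagram. By Lemma~\ref{orbit}, $O\cap Q=\{s\}$.

Thus $Q\cap R$ is obtained by deleting a vertex that is not fixed by $\iota$. This is a non-central vertex of $A_m$, an end of the fork of $D_{2k+1}$, or a vertex on a long arm of $E_6$. The results are exactly those listed in \eqref{rules}, which proves (1).

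All roots of such a component $Q$ have the same length, and $\iota s\in R$ is a $2$-root. This proves (2).

By Lemma~\ref{orbit}, some $g$ with $\kappa(g)=-1$ stabilizes $Q$. It acts trivially on the diagram, so it preserves every component of $Q\cap R$, and $\alpha(g)$ fixes the corresponding singular points. By (1) there is such a component, and it is of type $D_5$ or $A_n$. Here $n\le19$, since the rank of $R'$ is at most $20$.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{pseudo} and \ref{group}}
Let us call \emph{cells} the convex pieces into which $H_+\times H_-$ is cut by the irregular walls alone.

\begin{theorem}\label{cells}
The coarse deformation classes of $G$-cubics of homological type $\hh$ are in bijection with the $\Aut\hh$-orbits of cells.
\end{theorem}

\begin{proof}
Two chambers of one cell are joined by a path that crosses only mirrors, one at a time. By Proposition~\ref{mirror} they lie in one orbit. Since $\Aut\hh$ permutes the cells, the orbits of chambers correspond bijectively to the orbits of cells.
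\end{proof}

We now treat a general $G$ as in Theorem~\ref{group}; the case $G=\Z/2$ gives Theorems~\ref{main} and~\ref{pseudo}.

\begin{proof}[Proof of Theorem \ref{main} for $G$-cubics]
The homological type is an invariant by Lemma~\ref{semi}. If no singular point of irregular type is fixed by an anti-projective element, there are no irregular walls, by Proposition~\ref{irregular}(3). So there is only one cell, and Theorem~\ref{cells} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo} for $G$-cubics]
Take a short path in $H_+\times H_-$ that crosses an irregular wall at a general point. It stays in $\DD$ by Proposition~\ref{irregular}(2), so Lemma~\ref{lift} lifts it to a path of $G$-cubics. These have root system $R'$ on the wall and type $\hh$ off the wall. By Proposition~\ref{irregular}(1) the path is a pseudo-deformation. Together with Theorem~\ref{cells}, this connects any two $G$-cubics of type $\hh$ as required.

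Conversely, take a pseudo-deformation and lift it to $\wt\CC$ near a special value $t_0$. By Lemma~\ref{semi} we get a pair $(R_0,\rho_0)$ at $t_0$ and pairs $(R_1,\rho_1)$, $(R_2,\rho_2)$ on the two sides. We must show that the last two are isomorphic.

Let $Q$ be a component of $R_0$ whose singular point splits. Each $Q\cap R_i$ is the intersection of $Q$ with a subspace. So it is $W(Q)$-conjugate to the subsystem obtained by deleting a vertex $s$ from the diagram of $Q$. The rule in \eqref{rules} determines $s$ up to the opposition involution $\iota$ of $Q$, and $\iota s\ne s$. The two choices give subsystems conjugate under the longest element. Hence, after changing the lift on one side by an element of $W(R_0)$, we may assume that $R_1=R_2$.

An element of $W(Q)$ preserving $Q\cap R_1$ sends $\varpi_s$ to $\pm\varpi_s$. The minus sign is impossible, because $-\varpi_s$ is conjugate to a different dominant vector, $\varpi_{\iota s}$. So this element fixes $\varpi_s$ and lies in $W(Q\cap R_1)$. Thus the stabilizer of $R_1$ in $W(R_0)$ is $W(R_1)$. The cosets $\rho_1(g)$ and $\rho_2(g)$ both lie in $\rho_0(g)$ and preserve $R_1$, so they coincide.
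\end{proof}

\section{The irregular singularities}

\subsection{Root systems in one eigenlattice}
From now on $G=\Z/2$, except in the first remark of \S\ref{remarks}. Let $c\in\Gamma$ be an involution whose eigenlattices $L_\pm(c)\subset M^0$ are both hyperbolic, and let $L=L_\eps(c)$ be one of them. Let $R\subset L$ be a finite root system of $2$-roots whose span contains no other elements of $\Phi$. For the pair $\hh=(R,cW(R))$ we have
\[
N_\eps=(L\cap R^\perp)\otimes\R,\qquad N_{-\eps}=L_{-\eps}(c)\otimes\R .
\]
A general plane of $H_+\times H_-$ belongs to $\DD(\hh)$, so $\hh$ is the type of a real cubic. The walls in $H_\eps$ are cut out by the roots lying in $L$. The group $\Aut\hh$ preserves $N_{-\eps}$, and hence $L$. Proposition~\ref{reduction} now gives the following.

\begin{lemma}\label{test}
Each of the chambers into which the roots of $L$ cut $H_\eps$ is realized by real cubics of type $\hh$. If no isometry of $L$ preserving $R$ takes one chamber to another, the corresponding cubics are not coarse deformation equivalent. \qed
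\end{lemma}

We need four involutions. Write $M^0=K\oplus U\oplus A_2$, where $K=U\oplus2E_8$. Let $a$ and $a'$ be orthogonal vectors of squares $2$ and $-2$ in the middle summand $U$, and let $b$ be a root of $A_2$. Let $c_0$ be $-1$ on $K$ and $1$ on $K^\perp$, and put $c_1=c_0s_a$, $c_2=c_0s_as_b$, $c_3=s_{a'}$. These involutions lie in $\Gamma$ and have hyperbolic eigenlattices, among which are
\begin{equation}\label{eigen}
\begin{aligned}
L_-(c_0)&=K,& L_-(c_1)&=K\oplus A_1,\\
L_-(c_2)&=K\oplus2A_1,\qquad& L_+(c_3)&=K\oplus A_1\oplus A_2 .
\end{aligned}
\end{equation}

\subsection{The types $A_1,\dots,A_{16}$ and $D_5$}
Take $L=L_-(c_0)=K$. This lattice is unimodular, so it contains no $6$-roots. By E.~Vinberg \cite{Vi}, the fundamental polyhedron $P$ of its reflection group has the diagram
\[
\begin{array}{ccccccccccccc}
&&&&f_1&&&&f_2\\
&&&&|&&&&|\\
e_1&-&e_2&-&e_3&-&\cdots&-&e_{15}&-&e_{16}&-&e_{17}
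\end{array}
\]
The only non-trivial symmetry of the diagram is $e_i\mapsto e_{18-i}$, $f_1\leftrightarrow f_2$.

\begin{proposition}\label{small}
Theorem~\ref{sharp} holds for the types $A_1,\dots,A_{16}$ and $D_5$.
\end{proposition}

\begin{proof}
A subdiagram $J$ of finite type defines a face $P_J$ of $P$. The roots orthogonal to this face form the system $R_J$ with basis $J$. The interior of $P_J$ is a chamber for $R=R_J$, so it yields real cubics $X_J$.

If $R_J$ and $R_{J'}$ are conjugate under the reflection group of $K$, which lies in $\Gamma$ and commutes with $c_0$, then $X_J$ and $X_{J'}$ have the same homological type. If they are also equivalent, then by Lemma~\ref{test} an isometry of $K$ takes $P_J$ to $P_{J'}$. Composing it with an element of $W(R_{J'})$ we may assume that it preserves $P$. It then induces a symmetry of the diagram taking $J$ to $J'$.

Now choose $J$ and $J'$ as follows.
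\[
\begin{array}{c|c|c|c}
\text{type}&J&J'&J\cup J'\\ \hline
A_n,\ n\le15& e_1,\dots,e_n& e_2,\dots,e_{n+1}& A_{n+1}\\
A_{16}& e_2,\dots,e_{17}& f_1,e_3,\dots,e_{17}& D_{17}\\
D_5& f_1,e_1,\dots,e_4& f_1,e_2,\dots,e_5& E_6
\end{array}
\]
In each row, the longest element of $W(R_{J\cup J'})$ takes $J$ to $-J'$, and no symmetry of the diagram takes $J$ to $J'$.
\end{proof}

All $19$ vertices of the diagram are conjugate, and they form $10$ orbits under its symmetry. So a single homological type contains at least ten classes of one-nodal cubics. A node has only three real forms. Hence Theorem~\ref{main} would not extend to real nodes even if their real forms were added to the homological type.

\subsection{The types $A_{17}$, $A_{18}$, $A_{19}$}
Here we arrange that $H_\eps$ is a line.

\begin{proposition}\label{large}
Theorem~\ref{sharp} holds for the types $A_{16+k}$, $k=1,2,3$.
\end{proposition}

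\begin{proof}
Put $m=18+k$, and note that $k$ divides $m$. Let $A$ be the root lattice $A_{m-1}$, with standard basis $e_1,\dots,e_{m-1}$ and dual basis $\lambda_i$. Thus $\lambda_i\lambda_j=i(m-j)/m$ for $i\le j$, and $\lambda_i\equiv i\lambda_1\bmod A$. Let $t$ be a vector orthogonal to $A$ with $t^2=-2m/k$, that is, $-38$, $-20$ or $-14$. Define $L$ as the lattice generated by $A$, $t$ and
\[
z=\lambda_k+\frac{3k}m\,t .
\]
We have $z^2=0$ and $zt=-6$, so $L$ is even and hyperbolic, of rank $m$. Both summands of $z$ have order $m/k$ modulo $A\oplus\Z t$. Hence $A$ is primitive in $L$, and $|\det L|=2k$.

By Milgram's formula, the order $2k$ and the signature $k\bmod8$ determine the discriminant form of $L$: it is that of $A_1$, $2A_1$ or $A_1\oplus A_2$, respectively. An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least two is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Ni}. So we may identify $L$ with the eigenlattice of $c_k$ listed in \eqref{eigen}.

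The lattice $A$ contains no $6$-root $r$. Otherwise $r/3\in A^*$ would have square $2/3$, whereas the minimum of $A^*$ is $(m-1)/m$. So Lemma~\ref{test} applies to the system $R$ of type $A_{m-2}=A_{16+k}$ with basis $e_2,\dots,e_{m-1}$. The lattice $N=L\cap R^\perp$ is
\begin{equation}\label{N}
N=\{\,p\lambda_1+qt\mid p\in k\Z,\ \ q\equiv 3p/m \bmod\Z\,\}.
\end{equation}
It has the basis $t$, $w=k\lambda_1+\frac{3k}m t$, and
\[
w^2=\frac{k^2(m-1)-18k}{m}=k(k-1).
\]
For $k=1$ the vector $w$ is isotropic, and for $k=2$ it is a $2$-root. For $k=3$ it is a $6$-root. Indeed, $we_1=3$, $we_i=0$ for $i>1$, $wt=-6$ and $wz=0$. So $w\cdot L\subset3\Z$, while $2M^0\subset L_+(c_3)\oplus L_-(c_3)$.

The root $e_1$ cuts the hyperbolic line $H_\eps$ at the point $\R t$. Let $I_1$ and $I_2$ be the two chambers adjacent to this point. Suppose that an isometry $\gamma$ of $L$ preserves $R$ and takes $I_1$ to $I_2$. It preserves $N$ and acts on $H_\eps$ either as the reflection in $\R t$ or as a non-trivial translation.

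The reflection $\lambda_1\mapsto-\lambda_1$, $t\mapsto t$ does not preserve $N$. This follows from \eqref{N}, since $6k/m\notin\Z$. So $\gamma$ is a translation.

For $k=1$ this is impossible, as $\gamma$ would multiply the primitive isotropic vector $w$ by a number other than $\pm1$. For $k=2,3$, the segments $\gamma^jI_1$ tile the line, so every wall is an image of $\R t$ under a power of $\gamma$. Then the reflection in no wall preserves $N$. But the root $w\in N$ defines a wall, and $s_w$ preserves $N$. This contradiction shows that $I_1$ and $I_2$ give inequivalent cubics.
\end{proof}

Propositions~\ref{small} and~\ref{large} together prove Theorem~\ref{sharp}.

\subsection{Concluding remarks}\label{remarks}

\subsubsection*{The condition on $H^{3,1}$}
Theorem~\ref{group} fails without this condition, even for nonsingular cubics. Let $F(x_0,\dots,x_4)$ define a real cubic threefold whose only singular point is a solitary node at $(1:0:\dots:0)$, and consider the fourfolds
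\[
Y_t=\{F+tx_0^3+x_5^3=0\}.
\]
The group $S_3$ generated by $\conj$ and $\sigma\colon x_5\mapsto e^{2\pi i/3}x_5$ acts on $Y_t$ for real $t$. For small $t>0$ the cubics $Y_t$ and $Y_{-t}$ are nonsingular. They are not equivalent, because the fixed point sets of $S_3$ are the real threefolds $F\pm tx_0^3=0$, which have different numbers of components.

Identify their homology lattices along a half-circle in the $t$-plane. Then $\sigma$ acts in the same way on both, and the two conjugations satisfy $c'=c\mu$, where $\mu$ is the monodromy around $t=0$ or its inverse. This $\mu$ commutes with $\sigma$, and $\mu^3=1$ since $Y_0$ has a single $A_2$ point. From $c'^2=1$ we get $\mu c=c\mu^{-1}$, so $\mu c\mu^{-1}=c\mu^{-2}=c'$. Thus the two actions have the same homological type.

\subsubsection*{Non-simple singularities}
The definition of homological type makes sense for any isolated singularities, with $W(R)$ generated by the reflections in the vanishing cycles. Theorem~\ref{main} then fails even in the absence of real singular points.

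Let $C(x_2,\dots,x_5)$ be a small general real perturbation of $(x_3^2+x_4^2+x_5^2-x_2^2)(2x_2-x_3)$, and put
\[
X_\pm=\{x_2(x_0^2+x_1^2)\pm C=0\}.
\]
The only singular points of $X_\pm$ are the imaginary points $(1:i:0:0:0:0)$ and $(1:-i:0:0:0:0)$. In the chart $x_2=1$ the set $\{C\ge0\}$ is connected, whereas $\{C\le0\}$ has a component that is a ball. So $X_-(\R)$ is connected and $X_+(\R)$ is not, and the two cubics are not equivalent.

On the other hand, $(x_0,x_1)\mapsto(ix_0,ix_1)$ identifies $X_-$ with $X_+$, and the two real structures then differ by the rotation through $\pi$ in the plane $(x_0,x_1)$. All rotations of this plane preserve $X_+$ and they form a connected group. So they act on markings through the local monodromy, and the homological types coincide.

\subsubsection*{An example of enumeration}
There are exactly $30$ coarse deformation classes of real cubic fourfolds whose only singular point is of type $E_8$.

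Indeed, $W(E_8)=O(E_8)$, so the coset $\rho(\conj)$ contains a unique involution $c$ equal to $-1$ on $E_8$. Then $L_-(c)=E_8\oplus N$, and by \S4.1 every such splitting is realized. By \cite[Theorem 4.8]{FK1}, $c$ is determined up to conjugation by $L_-(c)$. For two splittings of $L_-(c)$, Nikulin's theorem on $2$-elementary lattices (\cite{Ni}, stated as Theorem~3.2 in \cite{FK1}) gives an isometry between the summands $N$ that induces the identity on the discriminant group. It extends to an element of $\Gamma$ that is the identity on $L_+(c)$ and matches the two copies of $E_8$.

By Theorem~\ref{main}, it remains to count the lattices with a summand $E_8$ among the $75$ lattices $L_-(c)$ of \cite{FK1}. The rank of such a lattice exceeds the rank of its discriminant group by at least $8$. This leaves $31$ lattices, of which $30$ appear in the tables of \cite{FK1} with a summand $E_8$. The last one is $U\oplus3D_4$. For it, $N$ would be an even unimodular lattice of signature $(5,1)$ with the form multiplied by $2$, and no such lattice exists.

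\subsubsection*{Open problems}
We have not enumerated all homological types, nor the orbits of cells in the presence of irregular real points. The latter would require the symmetry groups of Coxeter polyhedra, as in \cite{It}. We have also not considered which singular coarse classes split into two when projective transformations are not allowed. Finally, the cubics $X_\pm$ above are distinguished by the involutions of their real smoothings. It would be interesting to know whether this finer invariant, together with $h$ and $R$, classifies all real cubic fourfolds with isolated singularities and smooth real locus.

\end{document}
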